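\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\LimitD}{\overset{d}{\longrightarrow}}
\newcommand{\LimitP}{\overset{\mathbb{P}}{\longrightarrow}}

\title{The phase diagram of the maximum waiting time\\ in heavy-tailed fork-join queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how the longest of the $N$ waiting times in a fork-join queue grows as $N\to\infty$. A service time is a job size, shared by all servers and regularly varying with index $\beta>1$, multiplied by an i.i.d.\ factor. When this factor has a Weibull tail with shape $\alpha<1$, Schol, Vlasiou, and Zwart obtained a limit driven by an extremal process. We treat every $\alpha>0$. The extremal limit persists at $\alpha=1$. For $1<\alpha<\beta/(\beta-1)$, a power of a stable subordinator replaces the extremal process. For $\alpha\geq\beta/(\beta-1)$, the limit is deterministic, and the fluctuations around it are stable or Gaussian when the interarrival times have finite variance. Each result is proved both in transient time and in steady state. We also prove a converse. Among all unbounded factors with relatively stable maxima, and all common scalings of time and space, we characterize those that give a random limit, and we show that there are no other random limits than the ones above.
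\end{abstract}

\section{Introduction}

In a fork-join queue, each job is split into $N$ subtasks that are sent to $N$ parallel servers. A job is only finished when all its subtasks are, so the longest of the $N$ waiting times governs the performance of the system. We study this quantity for large $N$ in the model of Schol, Vlasiou, and Zwart \cite{SVZ}. There, subtask $i$ of job $j$ has service time $A_{i,j}B_j$. The job size $B_j$ has a regularly varying tail with index $\beta>1$, and the i.i.d.\ factors $A_{i,j}$ describe how the subtasks of one job differ.

The main theorem of that paper \cite[Thm.\ 2]{SVZ} assumes that $\log\Prob(A_{i,j}>x)\sim-qx^\alpha$ with $0<\alpha<1$. It states that the rescaled maximum waiting time converges in $D[0,T]$ to a functional of an extremal process. The cases $\alpha=1$ and $\alpha>1$ are left open in \cite[Sec.\ 2.2]{SVZ}. They contain the exponential, phase-type, and half-normal distributions, which are natural choices when jobs vary greatly in size but are split fairly evenly.

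We settle the whole range $\alpha>0$, $\beta>1$. There are two transitions at first order, at $\alpha=1$ and at $\alpha_c=\beta/(\beta-1)$. Up to $\alpha=1$, a single large job determines the longest queue. Between $1$ and $\alpha_c$, the large jobs combine through an $\ell^p$ norm. From $\alpha_c$ on, the limit is deterministic and the scaling of \cite{SVZ} is no longer the right one. In that range we also find the fluctuations, including those at $\alpha=\alpha_c$. Our conditions for a random limit are necessary as well as sufficient, provided that $\max_{i\leq N}A_{i,1}/b_N\LimitP1$ for some $b_N\to\infty$. Within this class, the conclusion of \cite[Thm.\ 2]{SVZ} holds if and only if $\max_{i\leq N}(A_{i,1}+A_{i,2})/b_N\LimitP1$.

After \cite{SVZ}, the closest work on fork-join queues is \cite{SVZ25}. It proves logarithmic growth and Gaussian fluctuations in steady state when the service times are independent and light tailed, which corresponds to constant $B_j$; see \cite{Meijer} for a Brownian version. In our model the service times have no exponential moments, but logarithmic growth still occurs for $\alpha>\alpha_c$. Heavy tails in fork-join systems are also studied in \cite{RBB} for a fixed number of servers, and in \cite{ZTX} for the throughput of large networks.

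We also draw on extreme value theory and large deviations. For a fixed number of jobs, the appearance of $\ell^p$ norms goes back to Fisher's work on samples from product measures \cite{Fisher}, and it is noted for this model in \cite[Sec.\ 2.2]{SVZ}, based on \cite[Lem.\ B.1]{SVZMOR}. The difficulty here is that the number of jobs grows with $N$. Our inequality for this purpose is related to the moment bounds in \cite{GK,Latala}. Large deviations of stretched exponential sums with bounded random weights are treated in \cite{GRR}. The idea that a sum of conditional cumulants carries the fluctuations of a maximum is known from branching random walks in random environment \cite{MM}.

Section \ref{sec:model} contains the model, Theorems \ref{thm:random}--\ref{thm:fluct}, an outline of the proofs, and examples. Section \ref{sec:prel} collects auxiliary results. Process convergence is proved in Section \ref{sec:process} and steady-state convergence in Section \ref{sec:steady}. The converse is proved in Section \ref{sec:converse}, and the fluctuations are derived in Section \ref{sec:fluct}.

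\section{Model and main results}\label{sec:model}

Let $T_j$ be the time between the arrivals of jobs $j$ and $j+1$, and put $S_i(n)=\sum_{j\leq n}(A_{i,j}B_j-T_j)$. The system starts empty, so that the waiting time at server $i$ is $W_i(n)=\max_{0\leq k\leq n}(S_i(n)-S_i(k))$. The maximum waiting time and its steady-state version are
\[
M_N(t)=\max_{i\leq N}W_i(\lfloor t\rfloor),\qquad M_N(\infty)=\max_{i\leq N}\sup_{k\geq0}S_i(k).
\]
For a scaling sequence $c_N\to\infty$, we write
\[
Z_N(t)=M_N(tc_N)/c_N,\qquad t\in[0,\infty].
\]
The space $D[0,T]$ carries the Skorokhod $J_1$ topology. We let $A,A_1,A_2,\ldots$ be independent copies of $A_{1,1}$, and $B=B_1$. The following assumption is in force throughout.

\begin{assumption}[Waiting time]\label{ass:model}
The $A_{i,j}$ are i.i.d., nonnegative, integrable, and not almost surely constant. The pairs $(B_j,T_j)$ are i.i.d., nonnegative, and independent of the $A_{i,j}$. Moreover, $\Prob(B>x)=L(x)x^{-\beta}$ with $\beta>1$ and $L$ slowly varying, and $\mu:=\E T_1-\E A\,\E B\in(0,\infty)$.
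\end{assumption}

We write $\RV_\alpha$ for the functions that are regularly varying at infinity with index $\alpha$, and
\[
\bar F(x)=\Prob(A>x),\qquad R(x)=-\log\bar F(x),\qquad\Lambda(x)=\log\E e^{xA},\qquad\alpha_c=\frac{\beta}{\beta-1}.
\]

\begin{assumption}[Relatively stable maxima]\label{ass:stable}
The variable $A$ is unbounded, and $\bar F(\lambda x)/\bar F(x)\to0$ as $x\to\infty$ for all $\lambda>1$.
\end{assumption}

By Gnedenko's theorem \cite{Gnedenko}, Assumption \ref{ass:stable} holds if and only if $\max_{i\leq N}A_i/b_N\LimitP1$ for some $b_N\to\infty$. One can then take $b_N=\inf\{x:\bar F(x)\leq1/N\}$, and we do so. The assumption holds whenever $R\in\RV_\alpha$ with $\alpha>0$. The scaling used in \cite{SVZ} is
\begin{equation}\label{eq:scaling}
c_N\to\infty,\qquad c_N\Prob(B>c_N/b_N)\to1.
\end{equation}
Such a sequence exists because $x\Prob(B>x)\in\RV_{1-\beta}$.

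To describe the random limits, let $\nu(dx)=\beta x^{-\beta-1}dx$, and let $\{(t_k,x_k)\}$ be a Poisson process on $(0,\infty)^2$ with intensity $dt\,\nu(dx)$. For $p\in(\beta,\infty]$, define
\[
X^{(p)}_{(s,t)}=\big\|(x_k:s<t_k\leq t)\big\|_p,\qquad
Z^{(p)}(t)=\sup_{s\in[0,t]}\big(X^{(p)}_{(s,t)}-\mu(t-s)\big).
\]
The process $Z^{(\infty)}$ is the limit found in \cite{SVZ}. For $p<\infty$, the process $(X^{(p)}_{(0,t)})^p$ is a stable subordinator with index $\beta/p$. We distinguish an extremal and a stable regime:
\begin{itemize}
\item[(E)] $\max_{i\leq N}(A_{i,1}+A_{i,2})/b_N\LimitP1$. In this case we put $p=\infty$.
\item[(S)] $R\in\RV_\alpha$ with $1<\alpha<\alpha_c$. In this case we put $p=\alpha/(\alpha-1)>\beta$.
\end{itemize}
Under Assumption \ref{ass:stable}, condition (E) holds whenever $R\in\RV_\alpha$ with $0\leq\alpha\leq1$; see Lemma \ref{lem:finite}.

\begin{theorem}[Random limits]\label{thm:random}
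Suppose that Assumptions \ref{ass:model} and \ref{ass:stable} hold, together with {\rm(E)} or {\rm(S)}, and let $c_N$ satisfy \eqref{eq:scaling}. Then $Z_N\LimitD Z^{(p)}$ in $D[0,T]$ for every $T>0$, and
\[
Z_N(\infty)\LimitD\sup_{t\geq0}\big(X^{(p)}_{(0,t)}-\mu t\big)<\infty.
\]
\end{theorem}

\begin{theorem}[Converse]\label{thm:converse}
Suppose that Assumptions \ref{ass:model} and \ref{ass:stable} hold, and let $c_N\to\infty$ be arbitrary. Suppose that, for some $T>0$, $Z_N$ converges in distribution in $D[0,T]$ to a process that is not deterministic. Then {\rm(E)} or {\rm(S)} holds, and a constant multiple of $c_N$ satisfies \eqref{eq:scaling}.
\end{theorem}

For $p<\infty$ we have $Z^{(p)}(T)\geq Z^{(\infty)}(T)$, almost surely with strict inequality when the right-hand side is positive. So these two laws differ. Under Assumptions \ref{ass:model} and \ref{ass:stable} and the scaling \eqref{eq:scaling}, it follows that $Z_N\LimitD Z^{(\infty)}$ if and only if (E) holds.

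We turn to lighter factors. With a scaling sequence $c_N\to\infty$ we associate a sequence $a_N$ such that
\begin{equation}\label{eq:aN}
c_N\Prob(B>a_N)\to1,
\end{equation}
and we write
\[
\theta_N=\frac{\log N}{c_N},\qquad\Lambda_N(x)=\frac{\Lambda(\theta_Nx)}{\theta_N},\qquad\bar B_j=\min(B_j,a_N),\qquad\bar B=\bar B_1.
\]
There is a logarithmic and a critical regime:
\begin{itemize}
\item[(L)] $\E\Lambda(B)<\infty$. In this case we put $c_N=\log N$ and $\psi(u)=\E\Lambda(uB)-u\E T_1$.
\item[(C)] $R\in\RV_{\alpha_c}$ and $\E\Lambda(B)=\infty$. In this case we put $k_\beta=(\beta-1)^{\beta-1}\beta^{-\beta}$ and $\psi(u)=k_\beta u^\beta-\mu u$, and we choose $c_N\to\infty$ and $a_N$ such that \eqref{eq:aN} holds and
\begin{equation}\label{eq:critical}
\E\Lambda_N(\bar B)\to\E A\,\E B+k_\beta.
\end{equation}
\end{itemize}
Lemma \ref{lem:cumulant} shows that the choice in (C) is possible and that then $c_N/\log N\to\infty$. In both regimes, define
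\begin{equation}\label{eq:fw}
f(s)=\inf_{u>0}\frac{1+s\psi(u)}{u},\qquad w(t)=\sup_{0\leq s\leq t}f(s),\qquad u_*=\sup\{u:\psi(u)\leq0\}\in(0,\infty],
\end{equation}
and $w(\infty)=\sup_{s\geq0}f(s)$. In regime (C), this gives $f(s)=s^{1/\beta}-\mu s$.

\begin{theorem}[Deterministic limits]\label{thm:fluid}
Suppose that Assumption \ref{ass:model} holds. Under {\rm(L)} or {\rm(C)}, for every $T>0$,
\[
\sup_{t\in[0,T]}|Z_N(t)-w(t)|\LimitP0,\qquad Z_N(\infty)\LimitP w(\infty)=1/u_*.
\]
Whenever {\rm(L)} fails, $M_N(\infty)/\log N\LimitP\infty$.
\end{theorem}

Thus $\E\Lambda(B)<\infty$ is the exact condition for at most logarithmic growth, with no regularity assumption on $A$.

To state the fluctuations, let $R\in\RV_\alpha$ with $\alpha\geq\alpha_c$, and put $p=\alpha/(\alpha-1)$ and $\rho=\beta/p\geq1$. Then $\Lambda\in\RV_p$ by Lemma \ref{lem:kasahara}. Hence (L) holds if $\rho>1$, and one of (L) and (C) holds if $\rho=1$. Also $\psi(u)/u\to\infty$, so $u_*<\infty$. For $t\in(0,\infty]$, let
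\[
t_*=\frac1{u_*\psi'(u_*)},\qquad s_t=\min(t,t_*),
\]
and let $u_t$ be the minimizer in the definition of $f(s_t)$. We put $\psi_N=\psi$ if $\rho>1$, and $\psi_N(u)=\E\Lambda_N(u\bar B)-u\E T_1$ if $\rho=1$. The centering $w_N$ is obtained from $\psi_N$ as in \eqref{eq:fw}, so that $w_N=w$ if $\rho>1$. We define a scale $d_N$ and a random field $\Xi$ in three cases, which cover all possibilities.
\begin{itemize}
\item[(i)] If $\rho<2$, then $d_N=\Lambda_N(a_N)$ and $\Xi(s,u)=u^pY(s)$. Here $Y$ is the $\rho$-stable L\'evy process with
\[
\log\E e^{\mathrm i\lambda Y(1)}=\int_0^\infty\big(e^{\mathrm i\lambda y}-1-\mathrm i\lambda h_\rho(y)\big)\rho y^{-\rho-1}dy,
\]
where $h_1(y)=\min(y,1)$ and $h_\rho(y)=y$ for $\rho>1$.
\item[(ii)] If $\rho=2$ and $\E[\Lambda(B)^2]=\infty$, then $d_N^2=c_N\E[\Lambda(\bar B)^2]$ and $\Xi(s,u)=u^pY(s)$, with $Y$ a standard Brownian motion.
\item[(iii)] If $\E[\Lambda(B)^2]<\infty$, then $d_N^2=\log N$ and $\Xi$ is centered Gaussian with
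\[
\E[\Xi(s,u)\Xi(t,v)]=\min(s,t)\operatorname{Cov}\big(\Lambda(uB)-uT_1,\Lambda(vB)-vT_1\big).
\]
\end{itemize}

\begin{theorem}[Fluctuations]\label{thm:fluct}
Suppose that Assumption \ref{ass:model} holds, that $R\in\RV_\alpha$ with $\alpha\geq\alpha_c$, and that $\E[T_1^2]<\infty$. Then, in the sense of finite-dimensional distributions,
\[
\left(\frac{M_N(tc_N)-c_Nw_N(t)}{d_N},\,t>0\right)\LimitD\left(\frac{\Xi(t,u_t)-\Xi(t-s_t,u_t)}{u_t},\,t>0\right).
\]
In steady state, $(M_N(\infty)-c_Nw_N(\infty))/d_N\LimitD\Xi(t_*,u_*)/u_*$.
\end{theorem}

\subsection{Main ideas for the proofs}

Let $R\in\RV_\alpha$ with $\alpha>0$. Among $N$ servers, one finds factors $z_1b_N,\ldots,z_db_N$ on $d$ given jobs roughly when $\sum_jz_j^\alpha\leq1$. Maximizing the work over such $z$ gives $b_N$ times the $\ell^p$ norm of the job sizes. If $p>\beta$, the largest jobs dominate this norm. Lemma \ref{lem:max} shows that the other jobs then contribute only their mean, at all servers simultaneously.

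If $p\leq\beta$, many jobs contribute to the norm. We then condition on the job sizes and interarrival times. This makes the servers independent and light tailed, and we locate the maximum by an exponential change of measure. The conditional cumulant generating function is itself a sum of i.i.d.\ terms, in which $\Lambda(uB_j)$ has tail index $\rho$. Its law of large numbers gives Theorem \ref{thm:fluid}, and its fluctuations give Theorem \ref{thm:fluct}.

For the converse, we look at the limiting process over a short time in which two large jobs arrive. This reveals how two jobs combine. Associativity of addition then forces the combination to be an $\ell^p$ norm.

\subsection{Particular choices for $A_{i,j}$}

Let $\log\Prob(A>x)\sim-qx^\alpha$, $\Prob(B>x)\sim\ell x^{-\beta}$, and $\E[T_1^2]<\infty$. The single parameter $\rho=\beta(1-1/\alpha)$ then determines the type of limit law of $M_N(\infty)$. The table gives orders of magnitude. The range treated in \cite{SVZ} is $\rho<0$, and the Fr\'echet law is computed in \cite[Prop.\ 1]{SVZ}.

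\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Range & Size & Fluctuations & Limit law\\
\hline
$\rho\leq0$ & $(\log N)^{\alpha_c/\alpha}$ & same order & Fr\'echet\\
$0<\rho<1$ & $(\log N)^{\alpha_c/\alpha}$ & same order & functional of a $\rho$-stable subordinator\\
$\rho=1$ & $\log N\,(\log\log N)^{1/(\beta-1)}$ & size$/\log\log N$ & $1$-stable\\
$1<\rho<2$ & $\log N$ & $(\log N)^{1/\rho}$ & $\rho$-stable\\
$\rho=2$ & $\log N$ & $(\log N\log\log N)^{1/2}$ & normal\\
$\rho>2$ & $\log N$ & $(\log N)^{1/2}$ & normal\\
\hline
\end{tabular}
\end{center}

For $\rho=1$ we have $\Lambda(x)\sim k_\beta q^{1-\beta}x^\beta$ and $\E[\bar B^\beta]\sim\ell\log c_N$. Hence $c_N=q^{-1}\log N\,(\ell\log\log N)^{1/(\beta-1)}$ satisfies \eqref{eq:critical}.

Lognormal, exponential, gamma, and phase-type factors satisfy (E). Half-normal factors have $\rho=\beta/2$, and bounded factors satisfy (L). Factors with a regularly varying tail violate Assumption \ref{ass:stable}, and we do not determine their scaling limits.

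\section{Preliminary results}\label{sec:prel}

We write $C$ for constants that do not depend on $N$ and may change from line to line. The $\sigma$-field generated by the pairs $(B_j,T_j)$ is denoted by $\mathcal E$.

We use the following standard facts \cite{BGT,Resnick}. If $g\in\RV_\gamma$ and $\epsilon>0$, then Potter's bounds state that $g(y)/g(x)$ lies between $\frac12(y/x)^{\gamma-\epsilon}$ and $2(y/x)^{\gamma+\epsilon}$ for $y\geq x\geq x_0$. In particular,
\begin{equation}\label{eq:potter}
\Prob(B>a/y)\leq Cy^{\beta+1}\Prob(B>a),\qquad a>0,\ y\geq1.
\end{equation}
Under \eqref{eq:aN}, the points $(j/c_N,B_j/a_N)$ in $[0,T]\times(\epsilon,\infty)$ converge in distribution to the Poisson points $(t_k,x_k)$ in that set. Furthermore, by Karamata's theorem, for $y>0$ and $0\leq r'<\beta<r$,
\begin{equation}\label{eq:karamata}
c_N\E[(B/a_N)^r;B\leq ya_N]\to\frac{\beta y^{r-\beta}}{r-\beta},\qquad
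c_N\E[(B/a_N)^{r'};B>ya_N]\to\frac{\beta y^{r'-\beta}}{\beta-r'}.
\end{equation}

We first consider a fixed number of jobs. For nonnegative random variables, write $U\approx V$ if for each $\epsilon>0$ there is a $C$ with $U\leq_{st}(1+\epsilon)V+C$ and $V\leq_{st}(1+\epsilon)U+C$. This equivalence relation is preserved under multiplication by positive constants and under independent sums.

\begin{lemma}\label{lem:compare}
Let Assumption \ref{ass:stable} hold, let $\lambda>0$, and let $U_i$ be i.i.d.\ copies of $U\geq0$. Then $U\approx\lambda A$ if and only if $\max_{i\leq N}U_i/b_N\LimitP\lambda$. Moreover, $uA_1+vA_2$ satisfies Assumption \ref{ass:stable} for all $u,v>0$.
\end{lemma}

\begin{proof}
If $U\approx\lambda A$, the convergence follows from $b_N\to\infty$. Conversely, the convergence implies that $N\Prob(U>(1+\epsilon)\lambda b_N)\to0$ and $N\Prob(U>(1-\epsilon)\lambda b_N)\to\infty$, and the same holds for $\lambda A$. The maxima of $N$ and $N+1$ copies of $A$ agree with probability at least $N/(N+1)$, so $b_{N+1}\sim b_N$. Hence $\Prob(U>(1+2\epsilon)x)\leq\Prob(\lambda A>(1-2\epsilon)x)$ for all large $x$, and likewise with $U$ and $\lambda A$ interchanged. This gives $U\approx\lambda A$.

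For the last claim, put $U=uA_1$ and $V=vA_2$, and let $\lambda>1$. Conditioning on $V$, we get
\[
\Prob(U+V>\lambda x,\,U\geq V)\leq\Prob\big(U>\lambda\max(x-V,x/2)\big)=o(\Prob(U>x-V)).
\]
The case $V\geq U$ is symmetric.
\end{proof}

For $p\in[1,\infty]$, we say that $(\mathrm P_p)$ holds if
\[
\frac1{b_N}\max_{i\leq N}\sum_{j\leq d}y_jA_{i,j}\LimitP\|y\|_p\qquad\text{for all }d\geq1,\ y\in[0,\infty)^d.
\]
The left-hand side is Lipschitz in $y$ for the $\ell^1$ norm, with constant $1+o_\Prob(1)$. So the convergence is automatically uniform on bounded sets, and it suffices to check it on a dense set. The next lemma is essentially the classification in \cite{Fisher}. We prove it in the form that we need.

\begin{lemma}\label{lem:finite}
Let Assumption \ref{ass:stable} hold.
\begin{itemize}
\item[(a)] Condition {\rm(E)} is equivalent to $(\mathrm P_\infty)$. It holds if $R\in\RV_\alpha$ with $0\leq\alpha\leq1$.
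\item[(b)] For $1<p<\infty$, property $(\mathrm P_p)$ holds if and only if $R\in\RV_\alpha$ with $\alpha=p/(p-1)$.
\item[(c)] If $\max_{i\leq N}(uA_{i,1}+vA_{i,2})/b_N$ converges in probability to a constant $g(u,v)$ for all $u,v>0$, then $(\mathrm P_p)$ holds for some $p\in[1,\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compare}, (E) means that $A_1+A_2\approx A$. By induction $A_1+\dots+A_d\approx A$, which gives $(\mathrm P_\infty)$. The reverse implication is trivial. If $R\in\RV_0$, then (E) follows from
\[
\Prob(A_1+A_2>(1+2\epsilon)x)\leq2\bar F((1+\epsilon)x)+\bar F(\epsilon x)^2=o(\bar F(x)).
\]

Let $R\in\RV_\alpha$ with $\alpha>0$. A row $(A_{i,1},\ldots,A_{i,d})/b_N$ dominates $z\in[0,\infty)^d$ with probability $N^{-\sum_jz_j^\alpha+o(1)}$. So the probability that one of the $N$ rows does so tends to $1$ if $\sum_jz_j^\alpha<1$, and to $0$ if $\sum_jz_j^\alpha>1$. With probability tending to $1$, all rows lie in $[0,2]^d$. Rounding them down to a fine finite grid shows that the left-hand side of $(\mathrm P_p)$ converges to $\sup\{\sum_jy_jz_j:\sum_jz_j^\alpha\leq1\}$. This is $\|y\|_\infty$ if $\alpha\leq1$, and $\|y\|_{\alpha/(\alpha-1)}$ if $\alpha>1$.

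To complete (b), assume $(\mathrm P_p)$, and let $z^{(N)}$ be a row with the largest sum. Then $\|z^{(N)}\|_1\LimitP d^{1/p}$, while $\|z^{(N)}\|_\alpha\leq1+o_\Prob(1)$ by uniform convergence and duality. The equality case of H\"older's inequality forces $z^{(N)}\LimitP d^{-1/\alpha}(1,\ldots,1)$. Since a minimum is at most an average, $\max_{i\leq N}\min_{j\leq d}A_{i,j}/b_N\LimitP d^{-1/\alpha}$. The minimum has tail $e^{-dR}$, so for large $N$,
\[
dR\big((1-\epsilon)d^{-1/\alpha}b_N\big)<\log N<dR\big((1+\epsilon)d^{-1/\alpha}b_N\big).
\]
Let $Q(y)=\inf\{x:R(x)\geq y\}$, so that $b_N=Q(\log N)$. By monotonicity and $b_{N+1}\sim b_N$, we obtain $Q(y/d)/Q(y)\to d^{-1/\alpha}$ for each integer $d$. Hence $Q(\lambda y)/Q(y)\to\lambda^{1/\alpha}$, first for rational and then for all $\lambda>0$. Inversion gives $R\in\RV_\alpha$.

For (c), Lemma \ref{lem:compare} gives $uA_1+vA_2\approx g(u,v)A$. Therefore $A_1+\dots+A_d\approx\lambda_dA$, with $\lambda_1=1$ and $\lambda_{d+1}=g(\lambda_d,1)$. The constants $\lambda_d$ are unique and nondecreasing, and $\lambda_d\leq d$. Grouping the summands shows that $\lambda_{dd'}=\lambda_d\lambda_{d'}$. Comparing $d^n$ with powers of $2$ then gives $\lambda_d=d^{1/p}$ for some $p\in[1,\infty]$. If $p=\infty$, then (E) holds. Otherwise, $\sum_jn_j^{1/p}A_j\approx(\sum_jn_j)^{1/p}A$ for positive integers $n_j$. Multiples of the vectors $(n_j^{1/p})_j$ are dense, so $(\mathrm P_p)$ follows.
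\end{proof}

The following inequality allows an arbitrary number of jobs.

\begin{lemma}\label{lem:max}
Let Assumption \ref{ass:stable} and {\rm(E)} or {\rm(S)} hold. There is an $r>\beta$ with the following property. For each $\eta>0$ there is a $C_\eta$ such that, for all large $N$, all $n$, and all $y\in[0,\infty)^n$,
\[
\E\max_{i\leq N}\Big|\sum_{j\leq n}y_j(A_{i,j}-\E A)\Big|\leq\eta\|y\|_1+C_\eta b_N\|y\|_r.
\]
\end{lemma}

\begin{proof}
There are $\gamma\in(1,\alpha_c)$ and $x_0$ such that, with $\kappa=1-1/\gamma<1/\beta$,
\begin{equation}\label{eq:growth}
R(x')\leq C(x'/x)^\gamma R(x),\qquad\bar F(x')\leq C(x/x')^{1/\kappa}\bar F(x),\qquad x'\geq x\geq x_0.
\end{equation}
The second bound holds with any exponent, by iterating Assumption \ref{ass:stable}. Under (S), the first is Potter's bound. Under (E), we have $\bar F(x)^2\leq\Prob(A_1+A_2>2x)\leq\bar F(2^{1/\gamma}x)$ for large $x$. Thus $R(2^{1/\gamma}x)\leq2R(x)$, and we iterate this.

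We first prove that, for all $k\geq1$,
\begin{equation}\label{eq:equal}
\E\max_{i\leq N}\Big|\sum_{j\leq k}(A_{i,j}-\E A)\Big|\leq3\eta k+C_\eta b_Nk^\kappa.
\end{equation}
Choose $K\geq x_0$ with $R(K)\geq2$ and $\int_K^\infty\bar F(x)^{1/2}dx\leq\eta$, and let $N\geq2$ be such that $b_N\geq K$. Split $A=\min(A,K)+(A-K)^+$. By Hoeffding's lemma, the bounded part contributes at most $K\min(k,\sqrt{k\log N})$. This is at most $\eta k$ if $k\geq(K/\eta)^2\log N$. For smaller $k$, it is at most $C_\eta k^\kappa(\log N)^{1/\gamma}\leq C_\eta k^\kappa b_N$, because $\log N\leq R(b_N)\leq Cb_N^\gamma$.

The second part has mean $\E(A-K)^+\leq\eta$. With $H(x)=\max_{i\leq N}\#\{j\leq k:A_{i,j}>x\}$, we have
\[
\max_{i\leq N}\sum_{j\leq k}(A_{i,j}-K)^+\leq\int_K^\infty H(x)\,dx.
\]
Jensen's inequality gives $\lambda\E H(x)\leq\log N+k\bar F(x)e^\lambda$ for $\lambda>0$. Taking $\lambda=R(x)/2$, we get for $x\geq K$ that
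\[
\E H(x)\leq k\bar F(x)^{1/2}+\min\Big(k,\,Nk\bar F(x),\,\frac{2\log N}{R(x)}\Big).
\]
The first term has integral at most $\eta k$. By \eqref{eq:growth} and $\log N\leq R(b_N)$, the second is at most $\min(k,C(b_N/x)^\gamma)$ on $[K,b_N]$, and at most $\min(2,Ck(b_N/x)^{1/\kappa})$ on $[b_N,\infty)$. Each of these two functions has integral at most $Cb_Nk^\kappa$ over $(0,\infty)$. This proves \eqref{eq:equal}.

For general weights we may assume that $y_1\geq\dots\geq y_n\geq y_{n+1}:=0$. By summation by parts, the expectation in the lemma is at most
\[
\sum_{k\leq n}(y_k-y_{k+1})(3\eta k+C_\eta b_Nk^\kappa)\leq3\eta\|y\|_1+C_\eta b_N\sum_{k\leq n}y_kk^{\kappa-1}.
\]
For $r\in(\beta,1/\kappa)$, H\"older's inequality bounds the last sum by $C\|y\|_r$.
\end{proof}

For regimes (L) and (C), we need information on $\Lambda$.

\begin{lemma}[{Kasahara's theorem \cite[Thm.\ 4.12.7]{BGT}}]\label{lem:kasahara}
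Let $R\in\RV_\alpha$ with $\alpha>1$, and put $p=\alpha/(\alpha-1)$. Then $\Lambda$ is finite and $\Lambda\in\RV_p$. If $R(x)\sim qx^\alpha$, then $\Lambda(x)\sim p^{-1}(\alpha q)^{1-p}x^p$.
\end{lemma}

By \eqref{eq:potter}, $\E\Lambda(uB)$ is finite either for all $u>0$ or for none. In both regimes, $\psi$ is therefore finite, strictly convex, and continuously differentiable on $[0,\infty)$, with $\psi(0)=0$ and $\psi'(0)=-\mu$. The function $J(u)=u\psi'(u)-\psi(u)$ is continuous and strictly increasing, with $J(0)=0$, and
\begin{equation}\label{eq:J}
\frac{d}{du}\,\frac{1+s\psi(u)}u=\frac{sJ(u)-1}{u^2}.
\end{equation}
The function $f$ is an infimum of affine functions, with $f(0)=0$ and $f(s)\geq-\mu s$. Hence it is concave and continuous on $[0,\infty)$. If $u_*=\infty$, then $f\leq0$. Otherwise $f(s)\leq1/u_*$, and by \eqref{eq:J} equality holds exactly at $s=1/J(u_*)=t_*$. In both cases $w(\infty)=1/u_*$.

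We define the scaled conditional cumulant generating function
\[
G_N(t,u)=\frac1{c_N}\sum_{j\leq tc_N}\big(\Lambda_N(uB_j)-uT_j\big).
\]

\begin{lemma}\label{lem:cumulant}
Let {\rm(L)} or {\rm(C)} hold.
\begin{itemize}
\item[(a)] In regime {\rm(C)}, the sequences $c_N$ and $a_N$ exist, and every choice satisfies $\theta_N\to0$ and $\theta_Na_N\to\infty$.
\item[(b)] For $u>0$ and $t_N\to t<\infty$,
\[
\E\Lambda_N(u\bar B)-u\E T_1\to\psi(u),\qquad\Lambda_N(ua_N)=o(c_N),\qquad G_N(t_N,u)\LimitP t\psi(u).
\]
\item[(c)] If $\Lambda\in\RV_p$ and $1<p'<p$, then $\Lambda_N(x)\leq C\Lambda_N(a_N)(x/a_N)^{p'}$ for $1\leq x\leq a_N$ and large $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a continuous function $a(c)$ with $c\Prob(B>a(c))\to1$ as $c\to\infty$. Consider $\E\Lambda_N(\bar B)$ with $c_N=c$ and $a_N=a(c)$, which is continuous in $c$. Its value at $c=\log N$ tends to $\E\Lambda(B)=\infty$ as $N\to\infty$. For fixed $N$, it tends to $\E A\,\E B$ as $c\to\infty$, because $a(c)/c\to0$. So \eqref{eq:critical} can be solved with equality for large $N$.

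Since $\Lambda(x)/x$ is nondecreasing, $\theta_N\geq\delta$ implies $\E\Lambda_N(\bar B)\geq\E\Lambda(\delta\bar B)/\delta$, and this bound tends to infinity. Thus \eqref{eq:critical} forces $\theta_N\to0$. On $\{\theta_N\bar B\leq K\}$ we have $\Lambda_N(u\bar B)\leq B\Lambda(uK)/K$. Dominated convergence and \eqref{eq:critical} give, for all $K,u>0$,
\begin{equation}\label{eq:split}
\E[\Lambda_N(u\bar B);\theta_N\bar B\leq K]\to u\E A\,\E B,\qquad\E[\Lambda_N(\bar B);\theta_N\bar B>K]\to k_\beta.
\end{equation}
In particular, $\theta_Na_N\to\infty$.

(b) In regime (L), use monotone convergence, the bound $\Lambda(ua_N)\Prob(B>a_N)\leq\E[\Lambda(uB);B>a_N]\to0$, and the law of large numbers.

In regime (C), we have $\Lambda(ux)/\Lambda(x)\to u^\beta$, so the first claim follows by letting $K\to\infty$ in \eqref{eq:split}. Furthermore, $\Lambda_N(xa_N)/\Lambda_N(a_N)\to x^\beta$ locally uniformly. Hence, for each $\epsilon\in(0,1)$,
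\begin{equation}\label{eq:logdiv}
\liminf_{N\to\infty}\frac{c_N\E\Lambda_N(\bar B)}{\Lambda_N(a_N)}\geq\int_\epsilon^1x^\beta\nu(dx)=\beta\log(1/\epsilon),
\end{equation}
which gives the second claim. The variance of $c_N^{-1}\sum_{j\leq t_Nc_N}\Lambda_N(u\bar B_j)$ is at most $Cc_N^{-1}\Lambda_N(ua_N)\E\Lambda_N(u\bar B)\to0$. There are $O_\Prob(1)$ jobs in this sum with $B_j>a_N$. Each has size $O_\Prob(a_N)$, so removing the truncation changes the expression by $o_\Prob(1)$. This proves the third claim.

(c) By Potter's bounds, there is a $K$ such that the inequality holds for $K/\theta_N\leq x\leq a_N$. Next, $a_N^{p'}\leq C\Lambda_N(a_N)$. This is clear in regime (L). In regime (C), it follows from
\[
k_\beta+o(1)=\E[\Lambda_N(\bar B);\theta_N\bar B>K]\leq C\Lambda_N(a_N)a_N^{-p'}\E[B^{p'}]
\]
and $p'<p=\beta$. For $1\leq x\leq K/\theta_N$, it remains to note that $\Lambda_N(x)\leq x\Lambda(K)/K\leq Cx^{p'}$.
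\end{proof}

\section{Process convergence of the maximum waiting time}\label{sec:process}

In this section, we prove the statements on $[0,T]$ in Theorems \ref{thm:random} and \ref{thm:fluid}. We use the auxiliary process
\[
\Sigma_N(s,t)=\frac1{c_N}\max_{i\leq N}\sum_{sc_N<j\leq tc_N}(A_{i,j}B_j-T_j),
\]
for which $Z_N(t)=\sup_{s\in[0,t]}\Sigma_N(s,t)$.

In regimes (E) and (S), we put $a_N=c_N/b_N$, so that \eqref{eq:aN} holds. Given $\epsilon>0$, we call job $j$ large if $B_j>\epsilon a_N$. Let $X_N^\epsilon(s,t)$ be the $\ell^p$ norm of the numbers $B_j/a_N$ over the large jobs with $sc_N<j\leq tc_N$.

\begin{lemma}\label{lem:approx}
Under the conditions of Theorem \ref{thm:random}, for all $\delta>0$,
\[
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\Prob\Big(\sup_{0\leq s\leq t\leq T}\big|\Sigma_N(s,t)-X^\epsilon_N(s,t)+\mu(t-s)\big|>\delta\Big)=0.
\]
\end{lemma}

\begin{proof}
Let $U_i(t)=c_N^{-1}\sum_{j\leq tc_N}A_{i,j}B_j\ind(B_j\leq\epsilon a_N)$. We apply Lemma \ref{lem:max} given $\mathcal E$, followed by Jensen's inequality and \eqref{eq:karamata}. Since $c_N^{-1}\sum_{j\leq tc_N}B_j\ind(B_j\leq\epsilon a_N)\to t\E B$ in $L^1$, we get for each $t\leq T$ that
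\[
\limsup_{N\to\infty}\E\max_{i\leq N}|U_i(t)-t\E A\,\E B|\leq\eta T\E B+C_\eta\epsilon^{1-\beta/r}.
\]
Each $U_i$ is nondecreasing. Using a grid with mesh $T/l$, we obtain
\[
\limsup_{N\to\infty}\E\sup_{t\leq T}\max_{i\leq N}|U_i(t)-t\E A\,\E B|\leq\frac{T\E A\,\E B}{l}+l\big(\eta T\E B+C_\eta\epsilon^{1-\beta/r}\big).
\]
This vanishes as $\epsilon\downarrow0$, $\eta\downarrow0$, and $l\to\infty$, in that order. Also, $c_N^{-1}\sum_{j\leq tc_N}T_j\to t\E T_1$ uniformly on $[0,T]$, almost surely. So the small jobs and the interarrival times together produce the drift $-\mu(t-s)$ at all servers.

Now fix $\epsilon$. If $d$ is large, then with probability close to $1$ there are at most $d$ large jobs up to time $Tc_N$, each of size at most $da_N$. Each interval $(s,t]$ then selects a weight vector in $[0,d]^d$. The factors of these jobs are i.i.d.\ given $\mathcal E$, and $(\mathrm P_p)$ holds uniformly on $[0,d]^d$ by Lemma \ref{lem:finite}. Hence the maximum over $i$ of the scaled work of the large jobs is $X_N^\epsilon(s,t)+o_\Prob(1)$, uniformly in $s$ and $t$.
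\end{proof}

\begin{proof}[Proof of process convergence in Theorem \ref{thm:random}]
Consider the map that sends a finite configuration of points $(t_k,x_k)$ to the path defined by the formula for $Z^{(p)}$. It is continuous into $D[0,T]$ at configurations with distinct times in $(0,T)$. Indeed, match the times of two nearby configurations by a piecewise linear time change $\lambda$. The paths then differ by at most $\sum_k|x_k-x_k'|+2\mu\sup_t|\lambda(t)-t|$.

By the convergence of the point processes, the process $\sup_{s\leq t}(X_N^\epsilon(s,t)-\mu(t-s))$ converges in distribution to the path built from the Poisson points with $x_k>\epsilon$. The uniform distance between that path and $Z^{(p)}$ is at most $\|(x_k:t_k\leq T,\,x_k\leq\epsilon)\|_p$. Since $p>\beta$, this tends to $0$ almost surely as $\epsilon\downarrow0$. Lemma \ref{lem:approx} and the converging together theorem \cite[Thm.\ 3.2]{Billingsley} give $Z_N\LimitD Z^{(p)}$. The same argument gives
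\begin{equation}\label{eq:aux}
\sup_{t\leq T}\Sigma_N(0,t)\LimitD\sup_{t\leq T}\big(X^{(p)}_{(0,t)}-\mu t\big).
\end{equation}
\end{proof}

In regimes (L) and (C), we use a change of measure. Fix a time $t_N$, and write $\sigma_i=S_i(\lfloor t_Nc_N\rfloor)/c_N$ and $G(u)=G_N(t_N,u)$. Given $\mathcal E$, the $\sigma_i$ are i.i.d.\ with $\E[N^{u\sigma_1}\mid\mathcal E]=N^{G(u)}$. Let $\Prob_u$ have density $N^{u\sigma_1-G(u)}$ with respect to $\Prob(\cdot\mid\mathcal E)$. On $\{|\sigma_1-x|\leq\delta\}$, this density is at most $N^{u(x+\delta)-G(u)}$. Therefore, for $\mathcal E$-measurable $x$ and $u,\delta>0$,
\begin{equation}\label{eq:tilt}
\Prob\Big(\max_{i\leq N}\sigma_i<x-\delta\,\Big|\,\mathcal E\Big)\leq\exp\Big(-N^{1+G(u)-u(x+\delta)}\,\Prob_u(|\sigma_1-x|\leq\delta)\Big).
\end{equation}

\begin{lemma}\label{lem:fluid}
Under {\rm(L)} or {\rm(C)}, we have $\sup_{0\leq s\leq t\leq T}|\Sigma_N(s,t)-f(t-s)|\LimitP0$.
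\end{lemma}

\begin{proof}
Let $t_N\to t>0$. We show that $\max_{i\leq N}\sigma_i\LimitP f(t)$. Chernoff's bound gives $\Prob(\max_i\sigma_i>x\mid\mathcal E)\leq N^{1+G(u)-ux}$. If $x>f(t)$, then by Lemma \ref{lem:cumulant}(b) the exponent has a negative limit for some $u$.

For the lower bound, take $u>0$ with $tJ(u)<1$, and let $x=t\psi'(u)$. For $0<v<u$,
\[
\Prob_u(\pm(\sigma_1-x)>\delta)\leq N^{G(u\pm v)-G(u)\mp vx-v\delta}.
\]
The exponents have negative limits if $v$ is small, so $\Prob_u(|\sigma_1-x|\leq\delta)\LimitP1$. The exponent of $N$ in \eqref{eq:tilt} tends to $1-tJ(u)-u\delta$, which is positive for small $\delta$. Hence $\max_i\sigma_i\geq t\psi'(u)-o_\Prob(1)$. If $tJ(u_0)=1$ for some $u_0$, we let $u\uparrow u_0$ and use $t\psi'(u_0)=f(t)$. Otherwise, we let $u\to\infty$ and use $t\psi'(u)\geq t\psi(u)/u\geq f(t)-1/u$.

It follows that $\Sigma_N(s,t)\LimitP f(t-s)$ for fixed $s\leq t$. The function $\Sigma_N(s,t)+c_N^{-1}\sum_{sc_N<j\leq tc_N}T_j$ increases with the interval $(s,t]$, and its limit is continuous. So the convergence is uniform.
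\end{proof}

Taking the supremum over $s$ proves the first statement of Theorem \ref{thm:fluid}.

\section{Steady-state convergence}\label{sec:steady}

To pass to the steady state, we show that times far beyond $c_N$ do not contribute. One argument serves all four regimes.

\begin{lemma}\label{lem:late}
Under the conditions of Theorem \ref{thm:random}, and also under {\rm(L)} or {\rm(C)},
\[
\lim_{T\to\infty}\limsup_{N\to\infty}\Prob\Big(\max_{i\leq N}\sup_{k\geq Tc_N}S_i(k)>0\Big)=0.
\]
\end{lemma}

\begin{proof}
The vectors $(S_i(k)/k+\mu)_{i\leq N}$ are averages of i.i.d.\ integrable vectors, so they form a reverse martingale in $k$. Let $n=\lceil Tc_N\rceil$. Doob's inequality for the reverse submartingale $\max_i(S_i(k)/k+\mu)^+$ bounds the probability by
\[
\frac1{\mu n}\E\Big|\sum_{j\leq n}(B_j\E A-T_j+\mu)\Big|+\frac{\Delta_N}{\mu},\qquad\text{where }\Delta_N=\frac1n\E\max_{i\leq N}\Big(\sum_{j\leq n}(A_{i,j}-\E A)B_j\Big)^+.
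\]
The first term tends to $0$ by the law of large numbers in $L^1$.

In regimes (E) and (S), we apply \eqref{eq:karamata} with $y=T^{1/\beta}$. For large $N$, and with $C$ independent of $T$,
\[
\E\|(B_j)_{j\leq n}\|_r\leq\big(n\E[B^r;B\leq ya_N]\big)^{1/r}+n\E[B;B>ya_N]\leq CT^{1/\beta}a_N.
\]
Lemma \ref{lem:max} gives $\limsup_N\Delta_N\leq\eta\E B+C_\eta T^{1/\beta-1}$. Let $T\to\infty$ and then $\eta\downarrow0$.

In regimes (L) and (C), split $B_j=\bar B_j+(B_j-a_N)^+$. To the first part we apply Jensen's inequality for $x\mapsto e^{u\theta_Nx}$, given $\mathcal E$. This yields
\[
\Delta_N\leq\frac{\log(N+1)}{u\theta_Nn}+\frac{\E\Lambda_N(u\bar B)}u-\E A\,\E\bar B+\E(B-a_N)^+\,\E\max_{i\leq N}A_i.
\]
Jensen's inequality also gives $a_N\E\max_{i\leq N}A_i\leq(c_N+\Lambda_N(va_N))/v$ for every $v>0$. By Lemma \ref{lem:cumulant}(b), the left-hand side is therefore $o(c_N)$. Since $\E(B-a_N)^+=O(a_N/c_N)$, the last term in the bound for $\Delta_N$ vanishes. Thus $\limsup_N\Delta_N\leq1/(uT)+\psi(u)/u+\mu$. Let $T\to\infty$ and then $u\downarrow0$.
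\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:random} and \ref{thm:fluid}]
Outside the event in Lemma \ref{lem:late}, we have $Z_N(\infty)=\sup_{t\leq T}\Sigma_N(0,t)$. In regimes (E) and (S), \eqref{eq:aux} then shows that $Z_N(\infty)$ is tight. Since $Z_N(\infty)$ dominates the left-hand side of \eqref{eq:aux} for every $T$, the right-hand side has a finite limit as $T\to\infty$. Letting $N\to\infty$ and then $T\to\infty$ completes the proof of Theorem \ref{thm:random}. In regimes (L) and (C), Lemma \ref{lem:fluid} gives $Z_N(\infty)\LimitP w(\infty)$ in the same way.

Finally, let $\E\Lambda(B)=\infty$, and replace $A_{i,j}$ by $\min(A_{i,j},K)$. This can only decrease $M_N(\infty)$, and for large $K$ the new model satisfies Assumption \ref{ass:model} and (L). As $K\to\infty$, its function $\psi(u)$ increases to $\infty$ for every $u>0$, so its $u_*$ tends to $0$. Hence $M_N(\infty)/\log N\LimitP\infty$.
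\end{proof}

\section{Necessity of the conditions}\label{sec:converse}

In this section, we assume the conditions of Theorem \ref{thm:converse} and denote the limit by $Z$. Put
\[
a_N=c_N/b_N,\qquad\chi_N=c_N\Prob(B>a_N),\qquad V_j=\frac{B_j}{c_N}(A_{1,j},\ldots,A_{N,j}),\qquad V(t)=\sum_{j\leq tc_N}V_j.
\]
Relation \eqref{eq:aN} is not assumed here. With $\|\cdot\|$ the maximum norm, we have
\begin{equation}\label{eq:sandwich}
\|V(t)\|-\frac1{c_N}\sum_{j\leq tc_N}T_j\leq Z_N(t)\leq\|V(t)\|,\qquad Z_N(2h)\leq Z_N(h)+\|V(2h)-V(h)\|.
\end{equation}
We call $h\in(0,T/2)$ regular if $Z$ is almost surely continuous at $h$ and $2h$. This excludes only countably many $h$.

\begin{lemma}\label{lem:short}
We have $0<\liminf_N\chi_N\leq\limsup_N\chi_N<\infty$. Moreover, for all $\delta,h>0$,
\begin{equation}\label{eq:short}
\limsup_{N\to\infty}\Prob(\|V(h)\|>\delta)\leq C_\delta h,\qquad c_N\Prob(\|V_1\|>2\delta,\,B_1\leq\delta a_N)\to0.
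\end{equation}
\end{lemma}

\begin{proof}
Since $Z(0)=0$ and $Z$ is right-continuous, \eqref{eq:sandwich} gives a regular $h_0$ with $\liminf_N\Prob(\|V(h_0)\|\leq\delta)\geq1/2$. The $V_j$ are i.i.d.\ and have nonnegative coordinates, so
\[
\Prob(\|V(h_0)\|\leq\delta)\leq\Prob(\|V(h)\|\leq\delta)^{\lfloor h_0/h\rfloor}.
\]
This implies the first part of \eqref{eq:short}.

Let $A^*=\max_{i\leq N}A_{i,1}/b_N$, so that $\|V_1\|=A^*B_1/a_N$ and $A^*\LimitP1$. If $\chi_N\to\infty$ along a subsequence, then $\Prob(\|V(h)\|>1/2)\to1$ along it for every $h$, a contradiction. So $\chi_N$ is bounded and $a_N\to\infty$. By \eqref{eq:potter}, the second expression in \eqref{eq:short} is at most $C_\delta\chi_N\E[(A^*)^{\beta+1};A^*>2]$. This tends to $0$, because $\Prob(A^*>y)\leq\bar F(yb_N)/\bar F(b_N)\leq Cy^{-\beta-2}$ for $y\geq1$.

Suppose that $\chi_N\to0$ along a subsequence, to which we restrict. Then $c_N\Prob(B>\delta a_N)\to0$ for all $\delta>0$. By \eqref{eq:short}, there are $\delta_N\to0$ with $c_N\Prob(\|V_1\|>\delta_N)\to0$. Fix $t\leq T$. Let $\Phi$ be obtained from $Z_N(t)$ by replacing each $T_j$ by $\E T_1$ and each $V_j$ by $V_j\ind(\|V_j\|\leq\delta_N)$. Then $\Phi-Z_N(t)\LimitP0$.

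Let $\Phi_j$ be the value of $\Phi$ when the $j$-th vector is set to zero. Using the server and the starting index that attain $\Phi$, we see that $0\leq\Phi-\Phi_j\leq\delta_N$ and $\sum_j(\Phi-\Phi_j)\leq\Phi+t\E T_1$. The Efron--Stein inequality \cite[Thm.\ 3.1]{BLM} gives
\[
\Var\Phi\leq\sum_j\E[(\Phi-\Phi_j)^2]\leq\delta_N(\E\Phi+t\E T_1).
\]
As $\Phi$ is tight, Chebyshev's inequality shows that $\E\Phi$ is bounded. Hence $\Var\Phi\to0$. So $Z(t)$ is deterministic for a dense set of times that contains $T$, and therefore $Z$ is deterministic. This contradicts our assumption.
\end{proof}

Let $g_N(u,v)=\max_{i\leq N}(uA_{i,1}+vA_{i,2})/b_N$. By Lemma \ref{lem:compare} and Gnedenko's theorem, $g_N(u,v)$ is within $o_\Prob(1)$ of a bounded deterministic sequence. By a diagonal argument and the Lipschitz property, every subsequence has a further subsequence along which
\begin{equation}\label{eq:subseq}
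\chi_N\to\chi\in(0,\infty),\qquad g_N\LimitP g\quad\text{uniformly on bounded subsets of }[0,\infty)^2.
\end{equation}
Here $g$ is deterministic, continuous, nondecreasing, and homogeneous, with $\max(u,v)\leq g(u,v)\leq u+v$. The next lemma recovers $\chi$ and $g$ from $Z$.

\begin{lemma}\label{lem:twojobs}
Let \eqref{eq:subseq} hold along a subsequence. Let $\varphi$ be bounded and Lipschitz, and suppose that it vanishes outside $\{(x,y):x>\delta_0,\,y>x+\delta_0\}$ for some $\delta_0>0$. Then, as $h\downarrow0$ through regular values,
\[
h^{-2}\,\E\varphi(Z(h),Z(2h))\to\chi^2I,\qquad\text{where }I=\iint\varphi(u,g(u,v))\,\nu(du)\,\nu(dv).
\]
\end{lemma}

\begin{proof}
All bounds below refer to the upper limit in $N$ along the subsequence. Let $U_1=V(h)$ and $U_2=V(2h)-V(h)$, which are independent. For $\delta<\delta_0$, write $U_l=U_l'+U_l''$, where $U_l'$ collects the jobs with $B_j>\delta a_N$.

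We bound $U_l''$ by the first-passage argument of Hoffmann-J{\o}rgensen \cite{HJ}. By \eqref{eq:short}, all its summands have norm at most $2\delta$ with probability tending to $1$. In that case, when the norm of the partial sum first exceeds $\delta$, it is at most $3\delta$. To reach a norm above $4\delta$, the sum of the remaining terms must have norm above $\delta$. By independence and nonnegativity,
\begin{equation}\label{eq:HJ}
\Prob(\|U_l''\|>4\delta)\leq\Prob(\|U_l\|>\delta)^2+o(1)\leq C_\delta h^2.
\end{equation}

By \eqref{eq:sandwich}, both $\varphi(Z_N(h),Z_N(2h))$ and $\varphi(\|U_1'\|,\|U_1'+U_2'\|)$ vanish outside the event $\{\|U_1\|>\delta_0,\,\|U_2\|>\delta_0\}$. This event has probability at most $Ch^2$, with $C$ independent of $\delta$. By \eqref{eq:HJ} and independence, its intersection with $\{\max_l\|U_l''\|>4\delta\}$ has probability at most $C_\delta h^3$. On the rest of the event, the two values of $\varphi$ differ by at most $C(\delta+h)+o_\Prob(1)$. So their expectations differ by at most $C\delta h^2+C_\delta h^3$.

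The second value vanishes unless both blocks contain a job with $B_j>\delta a_N$. The numbers of such jobs converge to independent Poisson variables with mean $h\chi\delta^{-\beta}$. Up to an event of probability $C_\delta h^3$, we may therefore assume that there is exactly one in each block. Their sizes, divided by $a_N$, converge to independent variables with law $\delta^\beta\nu$ on $(\delta,\infty)$. The integrand of $I$ vanishes unless $u,v>\delta_0$. Hence, by \eqref{eq:subseq}, this case contributes $h^2\chi^2e^{-2h\chi\delta^{-\beta}}I$ in the limit. We conclude that
\[
|\E\varphi(Z(h),Z(2h))-h^2\chi^2I|\leq C\delta h^2+C_\delta h^3.
\]
Divide by $h^2$, and let $h\downarrow0$ and then $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Lemma \ref{lem:twojobs}, the law of $Z$ determines the image of $\chi^2\nu\otimes\nu$ under $(u,v)\mapsto(u,g(u,v))$ on the set $\{0<x<y\}$. For $z>1$, let $v(z)=\sup\{v:g(1,v)\leq z\}\in[z-1,z]$. The image measure of $\{x>1,\,y>zx\}$ is
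\[
\chi^2\int_1^\infty(uv(z))^{-\beta}\nu(du)=\tfrac12\chi^2v(z)^{-\beta}.
\]
The behavior as $z\to\infty$ identifies $\chi$. This identifies $v(\cdot)$, and hence $g$. So $\chi$ and $g$ do not depend on the subsequence, and \eqref{eq:subseq} holds along the full sequence. In particular, $\chi^{1/(\beta-1)}c_N$ satisfies \eqref{eq:scaling}. By Lemma \ref{lem:finite}(c), $(\mathrm P_p)$ holds for some $p\in[1,\infty]$.

The norm of the part of $V(T)$ that comes from jobs with $B_j>\epsilon a_N$ now converges in distribution. Its limit is the $\ell^p$ norm of the points above $\epsilon$ of a Poisson process with intensity $\chi T\nu$. If $p\leq\beta$, then $\int_0^1x^p\nu(dx)=\infty$, and this norm tends to infinity almost surely as $\epsilon\downarrow0$. By \eqref{eq:sandwich}, that contradicts the tightness of $Z_N(T)$. Hence $p>\beta$, and Lemma \ref{lem:finite}(a) and (b) give (E) or (S).
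\end{proof}

\section{Fluctuations around the deterministic limit}\label{sec:fluct}

In this section, we assume the conditions of Theorem \ref{thm:fluct}. Define $\epsilon_N=d_N/c_N$ and
\[
\Xi_N(s,u)=\frac1{d_N}\sum_{j\leq sc_N}\big(\Lambda_N(uB_j)-uT_j-\psi_N(u)\big),
\]
so that
\begin{equation}\label{eq:GXi}
G_N(s,u)=\frac{\lfloor sc_N\rfloor}{c_N}\psi_N(u)+\epsilon_N\Xi_N(s,u).
\end{equation}
The function $\Lambda$ is convex and regularly varying, and $\Lambda(x)\sim x\E A$ as $x\downarrow0$. Hence $x\Lambda'(x)\leq\Lambda(2x)\leq C\Lambda(x)$ for all $x\geq0$. For $u$ in a compact subset of $(0,\infty)$, it follows that
\begin{equation}\label{eq:double}
\Lambda_N(ux)+\partial_u\Lambda_N(ux)\leq C\Lambda_N(x),\qquad x\geq0.
\end{equation}

We begin with the properties of the scale $d_N$.

\begin{lemma}\label{lem:scales}
We have $\epsilon_N\to0$ and $N^{\epsilon_N}\to\infty$. Each of $c_N$, $\Lambda_N(a_N)^2$, and $c_N\E[\Lambda_N(\bar B)^2]$ is $O(d_N^2)$. In cases {\rm(i)} and {\rm(ii)}, both $c_N$ and $c_N\E[\Lambda_N(B)^2;\theta_NB\leq K]$ are $o(d_N^2)$ for every $K$. In case {\rm(ii)}, $\Lambda(a_N)=o(d_N)$.
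\end{lemma}

\begin{proof}
Note that $N^{\epsilon_N}=e^{\theta_Nd_N}$. Case (iii) is immediate. In case (ii), $\E[\Lambda(\bar B)^2]$ tends to infinity and is at most $\Lambda(a_N)\E\Lambda(B)=o(c_N)$. Since $\Lambda^2\in\RV_\beta$, the computation in \eqref{eq:logdiv} gives $\Lambda(a_N)=o(d_N)$.

In case (i), choose $p'\in(1,p)$ with $2p'>\beta$. Lemma \ref{lem:cumulant}(c) with $x=1$ gives $a_N^{p'}=O(d_N)$, so $c_N=o(d_N^2)$. The same lemma and \eqref{eq:karamata} give
\begin{equation}\label{eq:smallvar}
\limsup_{N\to\infty}\frac{c_N}{d_N^2}\E[\Lambda_N(B)^2;B\leq\delta a_N]\leq C\delta^{2p'-\beta},\qquad0<\delta\leq1.
\end{equation}
The remaining claims follow from \eqref{eq:smallvar}, $\theta_Na_N\to\infty$, $\theta_Nd_N=\Lambda(\theta_Na_N)$, and Lemma \ref{lem:cumulant}(b).
\end{proof}

\begin{lemma}\label{lem:field}
The finite-dimensional distributions of $\Xi_N$ converge to those of $\Xi$. If $(s_N',u_N')$ are random and converge in probability to a constant $(s,u)\in(0,\infty)^2$, then $\Xi_N(s_N',u_N')-\Xi_N(s,u)\LimitP0$.
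\end{lemma}

\begin{proof}
Let $\bar\Xi_N(s,u)$ be $d_N^{-1}\sum_{j\leq sc_N}(\Lambda_N(u\bar B_j)-uT_j)$ minus its mean. Then
\begin{equation}\label{eq:rest}
\Xi_N(s,u)-\bar\Xi_N(s,u)=\sum_{j\leq sc_N}\frac{\Lambda_N(uB_j)-\Lambda_N(u\bar B_j)}{d_N}-\ind(\rho>1)\frac{\lfloor sc_N\rfloor}{d_N}\E[\Lambda(uB)-\Lambda(u\bar B)].
\end{equation}
If $\rho>1$, Potter's bounds and \eqref{eq:karamata} give $c_N\E[\Lambda(B);B>a_N]=O(\Lambda(a_N))$.

We start with the second claim. Both $\bar\Xi_N(\cdot,u)$ and $\partial_u\bar\Xi_N(\cdot,u)$ are martingales. By \eqref{eq:double} and Lemma \ref{lem:scales}, their increments have variance $O(1/c_N)$, locally uniformly in $u$. We apply Doob's inequality to both and integrate the derivative over $u$. This gives
\[
\limsup_{N\to\infty}\E\sup_{|s'-s|\leq\delta,\,|u'-u|\leq\delta}|\bar\Xi_N(s',u')-\bar\Xi_N(s,u)|\leq C(\sqrt\delta+\delta).
\]
On the same set, the last term of \eqref{eq:rest} varies by $O(\delta)+o(1)$. The sum in \eqref{eq:rest} has $O_\Prob(1)$ nonzero terms, and by \eqref{eq:double} each is Lipschitz in $u$ with constant $O_\Prob(1)$. With probability $1-O(\delta)-o(1)$, none of them has $|j/c_N-s|\leq\delta$. This proves the second claim.

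In case (iii), the first claim is the multivariate central limit theorem. In case (ii), the difference \eqref{eq:rest} is $O_\Prob(\Lambda(a_N)/d_N)=o_\Prob(1)$. Since $\Lambda(ux)-u^p\Lambda(x)=o(\Lambda(x))$ and $c_N=o(d_N^2)$, the variable $\bar\Xi_N(s,u)$ is within $o(1)$ in $L^2$ of
\[
\frac{u^p}{d_N}\sum_{j\leq sc_N}\big(\Lambda(\bar B_j)-\E\Lambda(\bar B)\big).
\]
The scaled summands are uniformly $o(1)$ and the variance tends to $u^{2p}s$, so Lindeberg's theorem applies.

In case (i), we split the jobs at size $\delta a_N$, with $\delta<1$. After centering, the smaller jobs and the interarrival times contribute a variance of at most $C\delta^{2p'-\beta}+o(1)$, by \eqref{eq:smallvar}. We have $\Lambda_N(uxa_N)/d_N\to(ux)^p$ locally uniformly. So the contribution of the larger jobs converges, jointly for finitely many $(s,u)$, to
\[
u^p\Big(\sum_{t_k\leq s,\,x_k>\delta}x_k^p-s\int_\delta^\infty h_\rho(x^p)\,\nu(dx)\Big).
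\]
For $\rho>1$, Potter's bounds and \eqref{eq:karamata} justify the convergence of the centering. The image of $\nu$ under $x\mapsto x^p$ is $\rho y^{-\rho-1}dy$, so this expression converges to $u^pY(s)$ as $\delta\downarrow0$.
\end{proof}

To apply \eqref{eq:tilt} at this precision, we need concentration on the scale $d_N$ under the tilted law. No assumption on $\Lambda''$ is required for this.

\begin{lemma}\label{lem:conc}
In the setting of \eqref{eq:tilt}, let $t_N$ be bounded, and let $u$ be $\mathcal E$-measurable with values in a fixed compact subset of $(0,\infty)$. For each $\delta>0$, there is a $c>0$ such that $\Prob_u(|\sigma_1-G'(u)|\leq\delta\epsilon_N)\geq c$ with probability tending to $1$.
\end{lemma}

\begin{proof}
For $x>0$, let $A^{(x)}$ have law $e^{xy-\Lambda(x)}\Prob(A\in dy)$, and put $\zeta_x=xA^{(x)}/\Lambda(x)$. The monotone density theorem \cite[Thm.\ 1.7.2]{BGT} gives $x\Lambda'(x)\sim p\Lambda(x)$. Hence, for every real $\lambda$,
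\[
\log\E e^{\lambda\zeta_x}=\Lambda\big(x+\lambda x/\Lambda(x)\big)-\Lambda(x)\to p\lambda\qquad\text{as }x\to\infty.
\]
So $\zeta_x\to p$ with all moments. As $x\downarrow0$, the moments of $\zeta_x$ converge to those of $A/\E A$. Thus $\sup_x\E[\zeta_x^3]<\infty$, and $\omega(x)=\Var\zeta_x$ is bounded and vanishes at infinity.

Under $\Prob_u$, the mean of $\sigma_1$ is $G'(u)$, and the $A_{1,j}$ are independent and distributed as $A^{(u\theta_NB_j)}$. Jobs with $B_j=0$ can be omitted. By \eqref{eq:double}, the variance $v_N$ of $c_N\sigma_1$ satisfies
\[
v_N\leq C\sum_{j\leq t_Nc_N}\omega(u\theta_NB_j)\Lambda_N(B_j)^2.
\]
We have $\sum_j\Lambda_N(B_j)^2=O_\Prob(d_N^2)$, by Lemma \ref{lem:scales} and because only $O_\Prob(1)$ jobs, each of size $O_\Prob(a_N)$, exceed $a_N$. In cases (i) and (ii), the terms with $\theta_NB_j\leq K$ contribute $o_\Prob(d_N^2)$ for every $K$. So $v_N=o_\Prob(d_N^2)$, and Chebyshev's inequality gives the result.

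In case (iii), $v_N\leq Cd_N^2$ with probability tending to $1$. The third absolute central moments of the summands add up to at most $C\sum_j\Lambda(B_j)^3$. This is $o_\Prob(d_N^3)$, because $\max_j\Lambda(B_j)=o_\Prob(d_N)$. We use Chebyshev's inequality if $v_N\leq\delta^2d_N^2/2$, and the Berry--Esseen inequality otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
Fix $t\in(0,\infty]$, and let $\tilde Z_N=c_N^{-1}\max_{i\leq N}\sup_{0\leq k\leq tc_N}S_i(k)$. We prove that
\begin{equation}\label{eq:expansion}
\tilde Z_N=w_N(t)+\epsilon_N\Big(\frac{\Xi_N(s_t,u_t)}{u_t}+o_\Prob(1)\Big).
\end{equation}

The function $\psi_N$ is strictly convex, continuously differentiable, and superlinear, with $\psi_N(0)=0$ and $\psi_N'(0)<0$. Let $(s^{(N)},u^{(N)})$ be obtained from $\psi_N$ in the same way as $(s_t,u_t)$ is obtained from $\psi$. By Lemma \ref{lem:cumulant}(b) and convexity, $\psi_N\to\psi$ and $\psi_N'\to\psi'$ locally uniformly on $(0,\infty)$. Hence $(s^{(N)},u^{(N)})\to(s_t,u_t)$. By \eqref{eq:J}, applied to $\psi_N$, we have $\psi_N(u^{(N)})\geq0$, with equality if $s^{(N)}<t$. Therefore, for all finite $s\in[0,t]$ and all $u>0$,
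\begin{equation}\label{eq:saddle}
\frac{1+s\psi_N(u^{(N)})}{u^{(N)}}\leq w_N(t)\leq\frac{1+s^{(N)}\psi_N(u)}{u}.
\end{equation}

\emph{Upper bound.} Fix $\eta>0$, and let $u=u^{(N)}$. Given $\mathcal E$, the process $N^{uS_i(k)/c_N-G_N(k/c_N,u)}$ is a positive martingale in $k$ with mean $1$. By Doob's inequality and the union bound, with probability at least $1-N^{-\eta\epsilon_N}\to1$,
\[
uS_i(k)/c_N\leq1+\eta\epsilon_N+G_N(k/c_N,u)\qquad\text{for all }i\leq N,\ k\geq0.
\]
Let $k^*$ be an index at which $\tilde Z_N$ is attained. On this event, \eqref{eq:GXi} and \eqref{eq:saddle} give
\[
\tilde Z_N\leq w_N(t)+\epsilon_N\frac{\Xi_N(k^*/c_N,u^{(N)})+\eta}{u^{(N)}}.
\]
The point $s_t$ is the unique maximizer of $f$ on $[0,t]$, and $f(s_t)>0$. So Lemmas \ref{lem:fluid} and \ref{lem:late} imply that $k^*/c_N\LimitP s_t$. Since $\eta$ is arbitrary, Lemma \ref{lem:field} gives the upper bound in \eqref{eq:expansion}.

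\emph{Lower bound.} We use \eqref{eq:tilt} with $t_N=s^{(N)}$. By Lemma \ref{lem:cumulant}(b) and convexity, the continuous nondecreasing function $uG'(u)-G(u)$ converges in probability to $s_tJ(u)$ for each $u>0$. The limit is strictly increasing and equals $1$ at $u_t$. So there is an $\mathcal E$-measurable $\hat u\in[u_t/2,2u_t]$ with $\hat u\LimitP u_t$ such that, with probability tending to $1$,
\[
\hat uG'(\hat u)-G(\hat u)=1-2\eta\epsilon_N.
\]
Take $u=\hat u$, $x=G'(\hat u)$, and $\delta=\eta\epsilon_N/\hat u$ in \eqref{eq:tilt}. The power of $N$ there equals $N^{\eta\epsilon_N}\to\infty$, and the tilted probability is bounded below by Lemma \ref{lem:conc}. Hence, with probability tending to $1$,
\[
\tilde Z_N\geq x-\delta=\frac{1+G(\hat u)-3\eta\epsilon_N}{\hat u}\geq w_N(t)+\epsilon_N\frac{\Xi_N(s^{(N)},\hat u)-3\eta}{\hat u}-\frac C{c_N},
\]
where we used \eqref{eq:GXi} and \eqref{eq:saddle}. Since $1/c_N=o(\epsilon_N)$, Lemma \ref{lem:field} gives the lower bound in \eqref{eq:expansion}.

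For $t=\infty$ we have $\tilde Z_N=Z_N(\infty)$ and $(s_t,u_t)=(t_*,u_*)$, so \eqref{eq:expansion} and Lemma \ref{lem:field} give the steady-state limit. For $t<\infty$, we reverse the order of the first $\lfloor tc_N\rfloor$ jobs, which preserves their joint law. This turns $\tilde Z_N$ into $Z_N(t)$. It turns $\Xi_N(s_t,u_t)$ into $\Xi_N(t,u_t)-\Xi_N(t-s_t,u_t)$, up to at most one summand, which is $o_\Prob(1)$. Thus, for each $t\in(0,\infty)$,
\[
\frac{M_N(tc_N)-c_Nw_N(t)}{d_N}=\frac{\Xi_N(t,u_t)-\Xi_N(t-s_t,u_t)}{u_t}+o_\Prob(1).
\]
The joint convergence for finitely many $t$ follows from Lemma \ref{lem:field}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Billingsley} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

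\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Fisher} L.~Fisher. Limiting sets and convex hulls of samples from product measures. \emph{Ann. Math. Statist.}, 40:1824--1832, 1969.

\bibitem{GRR} N.~Gantert, K.~Ramanan, and F.~Rembart. Large deviations for weighted sums of stretched exponential random variables. arXiv:1401.4577, 2014.

\bibitem{GK} E.~D. Gluskin and S.~Kwapie\'n. Tail and moment estimates for sums of independent random variables with logarithmically concave tails. \emph{Studia Math.}, 114:303--309, 1995.

\bibitem{Gnedenko} B.~Gnedenko. Sur la distribution limite du terme maximum d'une s\'erie al\'eatoire. \emph{Ann. of Math.}, 44:423--453, 1943.

\bibitem{HJ} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.}, 52:159--186, 1974.

\bibitem{Latala} R.~Lata{\l}a. Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.}, 25:1502--1513, 1997.

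\bibitem{MM} B.~Mallein and P.~Mi{\l}o\'s. Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment. \emph{Stochastic Process. Appl.}, 129:3239--3260, 2019.

\bibitem{Meijer} M.~S. Meijer, D.~Schol, W.~van Jaarsveld, M.~Vlasiou, and B.~Zwart. Optimization of inventory and capacity in large-scale assembly systems using extreme-value theory. arXiv:2105.09189, 2021.

\bibitem{RBB} Y.~Raaijmakers, S.~Borst, and O.~Boxma. Fork-join and redundancy systems with heavy-tailed job sizes. arXiv:2105.13738, 2021.

\bibitem{Resnick} S.~I. Resnick. \emph{Heavy-Tail Phenomena: Probabilistic and Statistical Modeling}. Springer, 2007.

\bibitem{SVZMOR} D.~Schol, M.~Vlasiou, and B.~Zwart. Large fork-join queues with nearly deterministic arrival and service times. \emph{Math. Oper. Res.}, 47:1335--1364, 2022.

\bibitem{SVZ} D.~Schol, M.~Vlasiou, and B.~Zwart. Maximum waiting time in heavy-tailed fork-join queues. arXiv:2211.02313, 2022.

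\bibitem{SVZ25} D.~Schol, M.~Vlasiou, and B.~Zwart. Extreme values for the waiting time in large fork-join queues. \emph{Queueing Syst.}, 109, Article 9, 2025.

\bibitem{ZTX} Y.~Zeng, J.~Tan, and C.~H. Xia. Fork and join queueing networks with heavy tails: scaling dimension and throughput limit. arXiv:1805.05197, 2018.

\end{thebibliography}
\end{document}
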